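\documentclass{amsproc}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[A Short Proof that Ropelength Is Almost Linear]{A Short Proof that the Ropelength of a Knot Is Almost Linear in Its Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao, Ernst, Por and Ziegler proved that a 4-regular plane graph with $n$ vertices can be placed on the cubic lattice, with its topology intact, inside a box of volume $O(n\ln^5 n)$. They deduced that the ropelength of a knot or link with crossing number $n$ is $O(n\ln^5 n)$. We give a short proof of both statements, which also lowers the bound to $O(n\ln^2 n)$. The graph is cut along a tree of rectangles laid over a circle packing. The pieces are drawn on thin slabs placed along a Hilbert curve, and are joined by bands. The topology is preserved because the resulting lattice graph lies on the boundary of a ball.
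\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot tied in a rope or in a long molecule takes up space, and a complicated knot cannot be tied in a short piece of material. Ropelength measures how much material is needed. Following \cite{LSDR,CKS2}, the \emph{thickness} of a $C^{1,1}$ link is the supremum of the numbers $r$ for which its normal disks of radius $r$ are pairwise disjoint.

\begin{definition}
The \emph{ropelength} $L(\K)$ of a knot or link type $\K$ is the infimum of the lengths of its representatives of unit thickness.
\end{definition}

We compare $L(\K)$ with the crossing number $n=Cr(\K)$. Ropelength is at least a constant multiple of $n^{3/4}$ \cite{BS}. Some families attain this order \cite{CKS1}, while others require length proportional to $n$ \cite{DET}. The general upper bound $O(n^2)$ of \cite{CKS2} was lowered to $O(n^{3/2})$ in \cite{DEY}, and then to $O(n\ln^5 n)$ by Diao, Ernst, Por and Ziegler \cite{DEPZ}. The recent account \cite{Kl} lists the last of these as the best one known. It is deduced from a theorem on lattice embeddings of 4-regular plane graphs, whose proof is long. The graph is divided recursively by cycle separators, and each division is then undone on the lattice by inserting grid lines and constructing an isotopy.

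\medskip
In this paper we prove that theorem by a direct construction. The box we obtain has volume $O(n\ln^2 n)$, so that $L(\K)=O(n\ln^2 n)$. This bound was suggested in \cite[Section 9]{CKS2} and is the subject of the last question in \cite{DEPZ}. The main observation is that balls joined by handles in the pattern of a tree always form a ball, however the handles are routed. If we cut the graph along a tree of disjoint curves, we may therefore put the pieces wherever we like. There is no need for the cuts to be balanced, for a recurrence, or for an explicit isotopy.

\medskip
Several of the ideas come from earlier work. The plan of cutting along closed curves and carrying the cut edges in bands above the plane is that of \cite{DEPZ}, as is the way crossings are restored at the end, although we use no result of that paper. Trees of disjoint curves in knot diagrams are studied in \cite{MPSS}. Circle packings were used to find separators in \cite{MTTV}, and randomly shifted dyadic dissections are familiar from \cite{Ar}. Our drawing of a piece is a two-page book embedding, a device related to the Hamiltonian projections of \cite{DEY}. The placement of a tree along a Hilbert curve, smaller subtrees first, appears in \cite{BBG}.

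\medskip
Section \ref{sec:terms} fixes the terminology and states the classical results that we use. In Section \ref{sec:cut} we cut the graph into pieces, in Section \ref{sec:piece} we draw each piece on the lattice, and in Section \ref{sec:bands} we reconnect the drawings. Section \ref{sec:top} checks the topology. The main theorem and the ropelength bound are in Section \ref{sec:length}, and Section \ref{sec:open} lists two questions.

\section{Basic Terminology and Classical Results}\label{sec:terms}

Graphs, curves, surfaces and homeomorphisms are piecewise linear. Throughout, $G$ is a 4-regular plane graph with $n\ge 2$ vertices. It may be disconnected and may have loops and multiple edges. We draw $G$ in the top face of a large cube $B$, with this face in the plane $z=0$, and we write $S$ for the sphere $\partial B$. The boundary of a ball is always oriented as seen from outside.

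\begin{definition}\label{def:real}
A \emph{lattice realization} of $G$ is a union of edges of the cubic lattice that has the form $f(G)$ for an orientation preserving embedding $f:B\to\R^3$.
\end{definition}

Any two orientation preserving embeddings of a 3-ball in $\R^3$ are ambient isotopic \cite[Chapter 3]{RS}. Hence $f$ is the end of an ambient isotopy. This isotopy carries along a disk of $S$ around each vertex, so it preserves the topology of $G$ in the sense of \cite{DEPZ}, including the cyclic order of the edges at each vertex.

A homeomorphism between the boundaries of two balls extends over the balls by coning. To obtain a lattice realization, it is therefore enough to find a ball $B'\subset\R^3$ and an orientation preserving homeomorphism $S\to\partial B'$ that takes $G$ onto a union of lattice edges. For the same reason, we may replace $G$ by its image under an orientation preserving homeomorphism of $S$.

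\begin{theorem}[Circle packing theorem {\cite{Ko}, \cite[Chapter 3]{Na}}]\label{thm:koebe}
Every simple plane graph can be redrawn, by an orientation preserving homeomorphism of the sphere, so that its vertices are the centers of round disks with disjoint interiors and each edge is the segment joining the centers of two tangent disks.
\end{theorem}

This is often stated for triangulations. The general case follows by adding edges and forgetting them afterwards.

A \emph{dyadic square} is a square $[i2^k,(i+1)2^k]\times[j2^k,(j+1)2^k]$ with $i,j,k$ nonnegative integers. By its \emph{corner} we mean the lower left one. The next statement is the defining property of the Hilbert curve.

\begin{theorem}[\cite{Hi}]\label{thm:hilbert}
The unit squares of $[0,2^K]^2$ can be numbered $0,\dots,4^K-1$ so that, for every $k\le K$, each block of numbers $[j4^k,(j+1)4^k)$ fills a dyadic square of side $2^k$, and the squares filled by consecutive blocks share a side.
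\end{theorem}

This numbering orders any family of dyadic squares with disjoint interiors. We call it the \emph{Hilbert order}.

\section{Decompositions of Plane Graphs}\label{sec:cut}

Consider finitely many disjoint simple closed curves in the top face of $B$ that avoid the vertices of $G$ and cross its edges transversely. They cut $S$ into compact surfaces, which we call \emph{pieces}. The pieces form a rooted tree. The root is the piece outside all the curves. Every other piece $P$ has an outer boundary curve $C_P$, and its parent is the piece on the other side of $C_P$. We write $m_P$ for the number of points of $G\cap\partial P$.

\begin{definition}\label{def:dec}
Such a family of curves is a \emph{decomposition} of $G$ if
\begin{enumerate}
\item[(i)] every piece has two children or none, and
\item[(ii)] in every piece $P$, the set $G\cap P$ consists of simple arcs with their ends on $\partial P$, and these are disjoint except that one pair may cross once, at a vertex of $G$.
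\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dec}
After an orientation preserving homeomorphism of $S$, the graph $G$ has a decomposition with $5n$ leaves such that $\sum_P (m_P+1)^2=O(n\ln n)$.
\end{theorem}

\begin{proof}
Insert two new vertices in each edge of $G$. This gives a simple graph $H$ with $N=5n$ vertices, all of degree 2 or 4. Draw $H$ as in Theorem \ref{thm:koebe}, scale the disks to lie in $(0,\frac12)^2$, and translate the picture by a vector chosen uniformly at random from $[0,\frac12]^2$.

Halve the unit square by a vertical line, halve each half by a horizontal line, and continue alternately forever. Call the resulting rectangles \emph{cells}. A cell $Q$ measures $t\times 2t$ or $t\times t$, where $t=t(Q)\in\{\frac12,\frac14,\dots\}$, and $\partial Q$ lies in the grid $\Lambda_t$ formed by the lines $x\in t\Z$ and $y\in t\Z$. With probability one, no vertex of $H$ lies on any of these grids and no edge passes through a grid point.

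\medskip\noindent
\textbf{The curves.} Whenever both halves of a rectangle contain vertices of $H$, \emph{select} both halves. Let $X$ be the unit square or a selected cell. If $X$ contains only one vertex, no smaller cell in $X$ is selected. Otherwise, take the smallest rectangle of the dissection that contains all the vertices in $X$. Its two halves are the maximal selected cells properly contained in $X$. Thus the unit square and the selected cells form a binary tree with $N$ leaves, and $2N-2$ cells are selected.

Shrink the selected cells slightly, the deeper ones more, so that their boundaries become disjoint. This does not change the number $w(Q)$ of points of $H\cap\partial Q$. Each leaf piece contains one vertex of $H$, and the other pieces contain none. Since the edges of $H$ are straight, the boundaries form a decomposition of $G$.

\medskip\noindent
\textbf{The estimate.} Fix any cell $Q$, with $t=t(Q)$, and let $r>0$. A disk of radius at least $r$ that meets $\partial Q$ contains a disk of radius $r$ that meets $\partial Q$. The latter lies in the $2r$-neighborhood of $\partial Q$, which has area at most $24tr+4\pi r^2$. Hence
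\begin{equation}\label{eq:area}
\text{at most $8t/r+4$ disks of radius at least $r$ meet $\partial Q$.}
\end{equation}
Let $\mathcal D(Q)$ be the set of disks of radius less than $t/2$ that meet $\partial Q$. By \eqref{eq:area}, at most 20 other disks meet $\partial Q$. The graph meets each disk in at most four radii, and each radius crosses $\partial Q$ at most twice. So
\begin{equation}\label{eq:w}
w(Q)\le 8\,(|\mathcal D(Q)|+20).
\end{equation}
Write $r_D$ for the radius of a disk $D$. If we count each pair of disks of $\mathcal D(Q)$ from its smaller member, then \eqref{eq:area} gives
\[
|\mathcal D(Q)|^2\le 2\sum_{D\in\mathcal D(Q)}\min\{N,\,10t/r_D\}.
\]
Now fix a disk $D$ and a value $t>2r_D$. The disk meets $\Lambda_t$ with probability at most $4r_D/t$, and it meets at most eight cells with $t(Q)=t$. Summing over all cells, we find that the expected value of $\sum_Q|\mathcal D(Q)|^2$ is at most
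\begin{equation}\label{eq:log}
64\sum_D\ \sum_{t>2r_D}\min\{Nr_D/t,\,10\}\ \le\ 64N(10\log_2N+2).
\end{equation}
Indeed, at most $\log_2N$ terms of the inner sum have $t\le Nr_D$, and the others are bounded by a geometric series with sum at most 2.

Choose a translation for which $\sum_Q|\mathcal D(Q)|^2$ is at most its expected value. By \eqref{eq:w}, the sum of $w(Q)^2$ over the $2N-2$ selected cells is $O(N\ln N)$. There are $2N-1$ pieces, each $m_P$ is a sum of at most three of the numbers $w(Q)$, and each $w(Q)$ is used twice. The theorem follows.
\end{proof}

We fix this decomposition for the rest of the paper.

\section{Lattice Embeddings of the Pieces}\label{sec:piece}

On each curve $C$ of the decomposition choose an arc $h_C$ whose interior contains $G\cap C$. We call it the \emph{hinge} of $C$ and direct it counterclockwise, so that the inside of $C$ lies to its left. Each boundary curve of a piece $P$ bounds a disk of $S$ on the side away from $P$. These disks are the \emph{holes} of $P$, and there are at most three of them.

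Let $s_P\in\{1,2,4,\dots\}$ be the least power of 2 greater than $8m_P$. The piece will be drawn in a dyadic square $A_P$ of side $4s_P$ in the plane $z=0$. Four dyadic squares of side $s_P$ lie along the rising diagonal of $A_P$, and we call the first three its \emph{ports}. The \emph{slab} of $P$ is the box $B_P=A_P'\times[-\frac12,0]$, where $A_P'$ is $A_P$ with a margin of width $\frac14$ removed. For an integer $w\ge0$ put
\[
I_w=\{(\lambda,\lambda,0):\ \tfrac13\le\lambda\le w+\tfrac23\}.
\]

\begin{lemma}\label{lem:piece}
Assign distinct ports of $A_P$ to the boundary curves of $P$ in any way. Then there is an orientation preserving homeomorphism $f_P:S\to\partial B_P$ with the following properties.
\begin{enumerate}
\item[(i)] $f_P(G\cap P)$ is a union of lattice edges in the top face of $B_P$.
\item[(ii)] If a boundary curve $C$ meets $G$ in $w$ points and its port has corner $p$, then $f_P(h_C)=p+I_w$, directed by increasing $\lambda$, and the $j$-th of these points goes to $p+(j,j,0)$.
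\item[(iii)] The hole bounded by $C$ goes to a rectangle in the top face that has $p+I_w$ as a side. This rectangle may be taken as thin as we like.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=m_P$. Number the hinges $h_1,\dots,h_k$, where $k\le3$, in the order of their ports along the diagonal. For $i=1,\dots,k$ in turn, join the end of $h_i$ to the start of $h_{i+1}$ (indices modulo $k$) by a simple arc $\alpha_i$ whose interior avoids the holes, the earlier arcs and the vertices of $G$. This is possible because the holes and the earlier arcs do not separate $S$. Choose $\alpha_i$ to cross $G$ as few times as possible.

The graph $G\cap P$ has at most $m$ edges, since each has an end on $\partial P$. The arc $\alpha_1$ crosses each edge at most once: otherwise we could run alongside that edge from the first crossing to the last and reduce the count. The crossings cut the edges into at most $2m$ parts. By the same argument $\alpha_2$ has at most $2m$ crossings, and then $\alpha_3$ has at most $4m$. So the simple closed curve $\sigma=h_1\alpha_1\cdots h_k\alpha_k$ meets $G$ in at most $8m<s_P$ points.

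The curve $\sigma$ divides $S$ into a left and a right disk, and it cuts $G\cap P$ into chords of these disks. By Definition \ref{def:dec}(ii), two chords on the same side cross once if their ends alternate along $\sigma$, and are disjoint otherwise.

Send the points of $G$ on $h_i\alpha_i$, in order, to $p_i+(1,1,0),\ p_i+(2,2,0),\dots$, where $p_i$ is the corner of the port of $h_i$. They all fit in that port. Use planar coordinates with origin at the corner of $A_P$. If the ends of a chord are sent to $(a,a)$ and $(b,b)$ with $a<b$, draw it as two lattice segments, which meet at $(a,b)$ for a left chord and at $(b,a)$ for a right chord; see Figure \ref{fig}. Two such paths on the same side again cross once if their ends alternate, and are disjoint otherwise.

Close up the diagonal of the top face of $B_P$ to a simple closed curve running around the underside of the slab. Map $\sigma$ onto this curve, in agreement with the points just placed and with (ii). A system of chords in a disk with at most one crossing is determined by the pairing of its ends, up to a homeomorphism that fixes the boundary. So the map extends over the left and right disks and takes chords to their drawings. Finally, each hole is a disk in one of the two sides that meets $\sigma$ exactly in its hinge and misses the chords of that side. Its image can thus be shrunk onto a thin rectangle along the image of the hinge.
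\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.34]
\draw[gray!35] (0,0) grid (9,9);
\fill[gray!60] (0.33,0.33)--(8.67,8.67)--(8.95,8.39)--(0.61,0.05)--cycle;
\draw[dashed] (0,0)--(9,9);
\draw[very thick] (1,1)|-(8,8) (2,2)|-(4,4) (3,3)|-(5,5) (6,6)|-(7,7);
\fill (3,4) circle (0.24);
\begin{scope}[shift={(12,3)}]
\foreach \x in {0,4,8,12,16} {\draw[fill=gray!30] (\x,-0.6) rectangle (\x+3,0);}
\draw[very thick] (2.5,0)--(2.5,1.5)--(4.5,1.5)--(4.5,0);
\draw[very thick] (1.5,0)--(1.5,3)--(8.5,3)--(8.5,0);
\draw[very thick] (10.5,0)--(10.5,1.5)--(12.5,1.5)--(12.5,0);
\draw[very thick] (9.5,0)--(9.5,3)--(16.5,3)--(16.5,0);
\end{scope}
\end{tikzpicture}
\caption{Left: the drawing of a leaf piece, with its hole shaded. Right: five slabs and their bands, with the Hilbert order straightened into a line.}\label{fig}
\end{center}
\end{figure}

\section{Reconnecting the Pieces}\label{sec:bands}

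\subsection{Placing the slabs}
Of two sibling pieces, call the one whose subtree has fewer leaves \emph{light} and the other \emph{heavy}, breaking ties arbitrarily. List the pieces recursively: first the root, then the subtree of its light child, then the subtree of its heavy child.

Going through this list, give each piece $P$ the first block of numbers of the form $[16s_P^2\,j,\ 16s_P^2\,(j+1))$ that comes after all the blocks already used. Fewer than $16s_P^2$ numbers are skipped at this step, so all the numbers used are less than $32\sum_Ps_P^2$. Let $4^K$ be the least power of 4 that is at least this large. Since $s_P\le16(m_P+1)$, Theorem \ref{thm:dec} gives
\begin{equation}\label{eq:base}
4^K=O(n\ln n).
\end{equation}
By Theorem \ref{thm:hilbert}, the block of $P$ fills a dyadic square of side $4s_P$ in $[0,2^K]^2$. We take this square as $A_P$. The slabs are then pairwise disjoint.

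Take the three ports of $A_P$ in Hilbert order. Assign the first to $C_P$, the second to the curve of the heavy child of $P$, and the third to the curve of the light child, whenever these curves exist. Draw every piece by Lemma \ref{lem:piece} with this assignment.

For a piece $P$ with parent $\hat P$, the curve $C_P$ now has two ports, one in $A_{\hat P}$ and a later one in $A_P$. Let $U_P$ be the union of these two ports and of all the unit squares between them in Hilbert order. Define the \emph{level} of $P$ by
\[
\ell_P=\begin{cases}
1&\text{if $P$ is light,}\\
2+\lfloor\log_2a\rfloor&\text{if $P$ is heavy and the subtree of its sibling has $a$ leaves.}
\end{cases}
\]

\begin{lemma}\label{lem:nest}
Let $P$ and $R$ be distinct pieces other than the root. If the interiors of $U_P$ and $U_R$ meet then, after possibly exchanging $P$ and $R$, the set $U_R$ lies strictly between the two ports of $C_P$, and $\ell_R<\ell_P$.
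\end{lemma}

\begin{proof}
If two intervals overlap, one of them contains an end of the other. So we may assume that a port of $C_R$ lies between the two ports of $C_P$. No assigned port lies between them if $P$ is light, so $P$ is heavy. The assigned ports between them are then exactly both ports of the curve of each piece in the subtree of the sibling of $P$. Hence $R$ is in this subtree, and $U_R$ lies as claimed. If $R$ is light, then $\ell_R=1<\ell_P$. If $R$ is heavy, then the subtree of its sibling has at most half of the $a$ leaves that define $\ell_P$, so $\ell_R\le\ell_P-1$.
\end{proof}

\subsection{The bands}
Let $P$ be a piece with parent $\hat P$, and let $\hat p$ and $p$ be the corners of the ports of $C_P$ in $A_{\hat P}$ and $A_P$. Put $w=|G\cap C_P|$ and $s=\min\{s_{\hat P},s_P\}$, so that $w<s$.

Follow the dyadic squares of side $s$ in Hilbert order, from the one with corner $\hat p$ to the one with corner $p$. They all lie in $U_P$. By Theorem \ref{thm:hilbert}, their corners form a simple path whose steps have length $s$ and are parallel to the $x$- or $y$-axis. Lift the $x$-steps to height $2\ell_P$ and the $y$-steps to height $2\ell_P-1$. Join consecutive steps by a vertical edge where their heights differ, and join the two ends vertically to $\hat p$ and $p$. This gives a simple lattice path $\gamma_P$ from $\hat p$ to $p$. The \emph{band} of $P$ is the set
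\[
F_P=\gamma_P+I_w .
\]
It meets the half-space $z\le0$ only in the segments $\hat p+I_w$ and $p+I_w$, which are the two images of the hinge of $C_P$. It contains the $w$ lattice paths $\gamma_P+(j,j,0)$, $1\le j\le w$, which we call its \emph{strands}.

\begin{lemma}\label{lem:bands}
The bands are pairwise disjoint embedded disks.
\end{lemma}

\begin{proof}
Suppose that $u+(\lambda,\lambda,0)=u'+(\lambda',\lambda',0)$, where $u,u'\in\gamma_P$ and $0<\lambda,\lambda'<s$. Then $u$ and $u'$ have the same height. At an even integer height all points of $\gamma_P$ have $y\in s\Z$, and at any other height they all have $x\in s\Z$. So $\lambda-\lambda'\in s\Z$, which forces $\lambda=\lambda'$ and $u=u'$. Thus $F_P$ is an embedded copy of $\gamma_P\times I_w$.

The band $F_P$ lies over the interior of $U_P$ and reaches height at most $2\ell_P$. Below height $2\ell_P-1$ it lies over the interiors of the two ports of $C_P$. Hence two bands could meet only in the situation of Lemma \ref{lem:nest}. But in that situation $F_R$ stays below height $2\ell_P-1$, and it does not lie over those ports.
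\end{proof}

Let $G'$ be the union of all the drawings $f_P(G\cap P)$ and all the strands. It is a union of lattice edges.

\section{Verifying That the Topology Is Preserved}\label{sec:top}

\begin{lemma}\label{lem:top}
$G'$ is a lattice realization of $G$.
\end{lemma}

\begin{proof}
Orient each band $F_P$ as the product $\gamma_P\times I_w$, and thicken it slightly on its positive side. This is the side into which the cross product $\tau\times(1,1,0)$ points, where $\tau$ is the direction of $\gamma_P$.

The path $\gamma_P$ leaves $\hat p$ upwards, so there the thickening lies to the left of the hinge, as seen from above. The path reaches $p$ downwards, so there the thickening lies to the right. These are the sides on which the holes lie: the corresponding hole of $\hat P$ is the inside of $C_P$, that of $P$ is the outside of $C_P$, and the maps $f_{\hat P}$ and $f_P$ preserve orientation. By Lemmas \ref{lem:piece}(iii) and \ref{lem:bands}, we may therefore take the thickened bands to be disjoint 1-handles, attached to the slabs exactly along the images of the holes.

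The slabs are disjoint balls, and the handles join them in the pattern of a tree. So the union $B'$ of the slabs and handles is a ball. Its boundary consists of the surfaces $f_P(P)$ and one annulus for each curve $C$ of the decomposition. By Lemma \ref{lem:piece}(ii), this annulus is a product $C\times[0,1]$ joining the two copies of $C$, in which the band is $h_C\times[0,1]$ and the strands are $(G\cap C)\times[0,1]$. Thus $(\partial B',G')$ is obtained from $(S,G)$ by cutting along each $C$ and inserting a product collar. This does not change the pair, up to orientation preserving homeomorphism. As noted in Section \ref{sec:terms}, the homeomorphism $S\to\partial B'$ extends to the required map $f:B\to B'$.
\end{proof}

\section{Analysis of the Embedding Length}\label{sec:length}

We can now state the main theorem. Together with its corollary, it contains the main theorem of \cite{DEPZ}, where $\ln^5$ stands in place of $\ln^2$.

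\begin{theorem}\label{thm:main}
Every 4-regular plane graph with $n\ge2$ vertices has a lattice realization inside a rectangular box of volume $O(n\ln^2n)$. The total length of this realization is also $O(n\ln^2n)$.
\end{theorem}

\begin{proof}
The tree of pieces has $5n$ leaves, so every level is at most $1+\log_2(5n)$. The realization $G'$ of Lemma \ref{lem:top} therefore lies in the box
\[
[0,2^K]^2\times[0,\ 2+2\log_2(5n)].
\]
By \eqref{eq:base}, the volume of this box and the number of lattice edges in it are both $O(n\ln^2n)$.
\end{proof}

A split unknotted component of a link adds at most $2\pi$ to the ropelength and nothing to the crossing number. Such components have to be left out of any bound in terms of $Cr(\K)$ alone.

\begin{corollary}\label{cor:rope}
There is a constant $a>0$ such that
\[
L(\K)\le a\,Cr(\K)\ln^2(Cr(\K))
\]
for every nontrivial knot $\K$, and for every link $\K$ with no split unknotted component.
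\end{corollary}

\begin{proof}
Let $G$ be the plane graph of a diagram of $\K$ with $n=Cr(\K)\ge2$ crossings. A link of type $\K$ is obtained from $G$ by pushing the understrand at each vertex slightly into $B$. Applying $f$, we see that a link of the same type is obtained from $G'$ by pushing the corresponding arcs slightly down into the slabs.

At a vertex $v$ of $G'$, the understrand passes through $v-e$, $v$ and $v+e$ for some horizontal unit vector $e$. No part of $G'$ lies below the plane $z=0$, and different vertices lie on different slabs. So we can deepen each push until this arc becomes the lattice path with corners $v-e$, $v-e-e_3$, $v+e-e_3$, $v+e$, where $e_3=(0,0,1)$. This adds two edges for each crossing, and gives a lattice link of type $\K$ and length $O(n\ln^2n)$.

Round off every corner of this link by a quarter circle of radius $\frac12$. In the unit cube centered at a lattice point that it visits, the link is now a segment or a quarter circle joining the centers of two faces. Its open normal disks of radius $\frac12$ stay in that cube and are disjoint. Scaling by 2 gives a link of thickness at least 1 and length $O(n\ln^2n)$.
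\end{proof}

\section{Some Open Questions}\label{sec:open}

The two logarithms in Theorem \ref{thm:main} have separate origins. One comes from the sum over scales in \eqref{eq:log}, and enters because a piece with $m$ boundary points is drawn flat, in an area of order $m^2$. The other is the number of levels used by the bands.

\begin{question}
Does every 4-regular plane graph with $n$ vertices have a lattice realization in a box of volume $o(n\ln^2n)$? In particular, can one gain by drawing the pieces in three dimensions and folding the bands into cables of square cross-section?
\end{question}

By \cite{DET}, no general bound on ropelength can be better than linear. The following question, which is also discussed in \cite{DEPZ}, is not settled here.

\begin{question}
Is $L(\K)/Cr(\K)$ bounded over all nontrivial knots $\K$?
\end{question}

\end{document}
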